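\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\ox}{\otimes}
\newcommand{\bx}{\boxtimes}
\newcommand{\act}{\mathbin{\Box}}
\newcommand{\proj}{{\sqcap}}
\newcommand{\il}{i^{\mathsf l}}
\newcommand{\ir}{i^{\mathsf r}}
\newcommand{\pl}{p^{\mathsf l}}
\newcommand{\pr}{p^{\mathsf r}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{A short proof of the characterization of weak bimonads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohm, Lack and Street characterized weak bimonads, on a monoidal category in which idempotents split, by five axioms on an opmonoidal structure. We give a short elementary proof of their theorem. The monoidal unit of the Eilenberg--Moore category is obtained as a split coequalizer, after which the invertibility of the unit constraints comes down to a naturality square. We also check that the two constructions in the theorem are mutually inverse, up to a unique isomorphism.
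\end{abstract}

\maketitle

\section*{Introduction}

A \emph{bialgebra} can be recognized from its modules: its coalgebra structure is just what it takes to lift the tensor product of vector spaces to them. Moerdijk \cite{Moe} and McCrudden \cite{McC} carried this over to a monad $T$ on any monoidal category $(\M,\ox,K)$. Liftings of the monoidal structure to the Eilenberg--Moore category $\M^T$ correspond to opmonoidal structures on $T$ that are compatible with its multiplication and unit.

Over a \emph{weak bialgebra} \cite{Nill,BNSz}, the product of two modules is only a retract of their tensor product. Szlach\'anyi \cite{Szl} identified the structure that remains on the forgetful functor, known as a \emph{separable Frobenius} structure. B\"ohm, Lack and Street made this the definition of a \emph{weak bimonad}. Their main theorem \cite[Theorem 1.5]{BLS} says that, when idempotents split, it amounts to an opmonoidal structure on $T$ subject to five equations. This is how examples are recognized in practice; see for instance \cite{CB}.

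The proof in \cite{BLS} is the only one we know in this generality. It obtains the product $\bx$ of $\M^T$ and its constraints from the weak lifting theory of \cite{Bohm}. The unit is the image of an endomorphism $\proj$ of $TK$. A series of diagram chases \cite[Lemma 1.7 and Proposition 1.11]{BLS}, involving also the mirror image of $\proj$, shows that $\proj$ is idempotent, that its image is an algebra, and that the unit constraints are invertible.

Our purpose is to dispense with both the lifting theory and these chases. We construct the same product and the same unit, but reach the unit differently. The free algebra $W$ on $K$ comes with homomorphisms $A\bx W\to A$ and $W\bx A\to A$, which have natural sections in $\M$. Putting $A=W$ gives a pair $W\bx W\rightrightarrows W$, and we take for $R$ its coequalizer, which is split in $\M$. The left and right unit constraints of $R$ then agree on $R\bx R$ by construction. From this equality, a naturality square shows that their sections are their inverses.

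Several ingredients have earlier sources. Algebras without the unit law, and their splitting, are treated in \cite[Section 2]{BLS2} under the name \emph{demialgebras}. Ko, Mazorchuk and Zhang \cite[Proposition 3.10]{KMZ} turn a lax unit into a unit by coequalizing its two constraints, in an additive setting and under different hypotheses. Our use of the sections follows the pattern of Beck's split coequalizers \cite[Chapter VI]{CWM}. For modules over a ring, the roles of the individual weak bialgebra axioms were separated by Nill \cite{Nill} and by B\"ohm, Caenepeel and Janssen \cite{BCJ}.

In Section \ref{sec:axioms} we state the theorem and rewrite its axioms as statements about algebras. In Section \ref{sec:product} we match each axiom with a property of the product $\bx$, and deduce one half of the theorem. Section \ref{sec:unit} contains the new argument, which gives the other half. No result of \cite{BLS} or of the other papers above is assumed, apart from the suppression of coherence isomorphisms. The one further fact we quote is that a left adjoint of a monoidal functor is opmonoidal.

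\subsection*{Notation and conventions}
Throughout, $(T,m,u)$ is a monad on a monoidal category $(\M,\ox,K)$. We suppress the coherence isomorphisms of $\M$, but not those of $\M^T$. The forgetful functor $U:\M^T\to\M$ is omitted from formulas. The word ``symmetrically'' refers to reversing the order of the monoidal products. Every monomorphism or epimorphism that we cancel is split in $\M$, so it remains one after applying $T$ or $\ox$.

An \emph{action} is an object $A$ with an arbitrary morphism $a:TA\to A$; the actions on $B,C,R$ are likewise called $b,c,r$. A \emph{homomorphism} is a morphism $f:A\to B$ with $f\circ a=b\circ Tf$. We put
$$e_A:=a\circ u_A:A\to A .$$
By naturality of $u$, every homomorphism satisfies $f\circ e_A=e_B\circ f$. An action is a \emph{demialgebra} if $a\circ Ta=a\circ m_A$, and an \emph{algebra} if moreover $e_A=1$. We regard $TX$ as the free algebra $(TX,m_X)$, and write $(W,w):=(TK,m_K)$.

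\section{Weak bimonads and their axioms}\label{sec:axioms}

We begin by spelling out the definition in \cite{BLS}.

\begin{definition}\label{def:wbm}
A \emph{weak bimonad structure} on $T$ consists of a monoidal structure $(\bx,R,\alpha,\lambda,\varrho)$ on $\M^T$, together with a monoidal structure $p_{A,B}:A\ox B\to A\bx B$, $p_0:K\to R$ and an opmonoidal structure $i_{A,B}:A\bx B\to A\ox B$, $i_0:R\to K$ on $U$, such that $p_{A,B}\circ i_{A,B}=1$ and
\begin{align}
i_{A\bx B,C}\circ\alpha^{-1}\circ p_{A,B\bx C}&=(p_{A,B}\ox C)\circ(A\ox i_{B,C}),\tag{F1}\label{F1}\\
i_{A,B\bx C}\circ\alpha\circ p_{A\bx B,C}&=(A\ox p_{B,C})\circ(i_{A,B}\ox C).\tag{F2}\label{F2}
\end{align}
An \emph{isomorphism} to a second, primed, structure consists of a natural isomorphism $\theta:A\bx B\to A\bx' B$ and an isomorphism $\theta_0:R\to R'$ in $\M^T$ which carry $\alpha,\lambda,\varrho,p,p_0,i,i_0$ to their primed counterparts.
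\end{definition}

Here $\alpha:(A\bx B)\bx C\to A\bx(B\bx C)$, $\lambda_A:R\bx A\to A$ and $\varrho_A:A\bx R\to A$. The action on $A\bx B$ is written $a\act b$. With the abbreviations
\begin{align*}
\il&:=(i_{A,B}\ox C)\circ i_{A\bx B,C}, & \ir&:=(A\ox i_{B,C})\circ i_{A,B\bx C},\\
\pl&:=p_{A\bx B,C}\circ(p_{A,B}\ox C), & \pr&:=p_{A,B\bx C}\circ(A\ox p_{B,C}),
\end{align*}
the monoidal and opmonoidal functor axioms say that $p$ and $i$ are natural with respect to homomorphisms, and that
\begin{gather}
\ir\circ\alpha=\il,\qquad \alpha\circ\pl=\pr,\label{eq:assoc}\\
\varrho_A=(A\ox i_0)\circ i_{A,R},\qquad \lambda_A=(i_0\ox A)\circ i_{R,A},\label{eq:counit}\\
\varrho_A\circ p_{A,R}\circ(A\ox p_0)=1=\lambda_A\circ p_{R,A}\circ(p_0\ox A).\label{eq:unit}
\end{gather}

By doctrinal adjunction \cite{Kelly}, the left adjoint of the monoidal functor $(U,p,p_0)$ is opmonoidal, its structure morphisms being the transposes of $p_{TX,TY}\circ(u_X\ox u_Y)$ and $p_0$. Composing with $(U,i,i_0)$ gives the \emph{induced} opmonoidal structure on $T$:
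\begin{equation}\label{eq:induced}
\tau_{X,Y}=i_{TX,TY}\circ(m_X\act m_Y)\circ Tp_{TX,TY}\circ T(u_X\ox u_Y),\qquad
\tau_0=i_0\circ r\circ Tp_0 .
\end{equation}

For any opmonoidal structure $(\tau,\tau_0)$ on the functor $T$, put
\begin{align*}
\varphi_X&:=(TX\ox(\tau_0\circ m_K))\circ\tau_{X,TK}, &
\omega_{X,Y}&:=\tau_{X,Y}\circ u_{X\ox Y},\\
\psi_X&:=((\tau_0\circ m_K)\ox TX)\circ\tau_{TK,X}, &
\omega_{X,Y,Z}&:=(\tau_{X,Y}\ox TZ)\circ\omega_{X\ox Y,Z}.
\end{align*}
We can now state the result. Its conditions are (1.3)--(1.7) of \cite{BLS}, in the same order.

\begin{theorem}[B\"ohm--Lack--Street]\label{thm:main}
Suppose that idempotents split in $\M$. Then \eqref{eq:induced} defines a bijection between isomorphism classes of weak bimonad structures on $T$, and opmonoidal structures $(\tau,\tau_0)$ on the functor $T$ such that, for all objects $X,Y,Z$,
\begin{align}
m_X\circ T(\varphi_X\circ u_{X\ox TK})&=\varphi_X,\tag{W1}\label{W1}\\
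m_X\circ T(\psi_X\circ u_{TK\ox X})&=\psi_X,\tag{W2}\label{W2}\\
(TX\ox m_Y\ox TZ)\circ(\omega_{X,TY}\ox TZ)\circ(X\ox\omega_{Y,Z})&=\omega_{X,Y,Z},\tag{W3}\label{W3}\\
(TX\ox m_Y\ox TZ)\circ(TX\ox\omega_{TY,Z})\circ(\omega_{X,Y}\ox Z)&=\omega_{X,Y,Z},\tag{W4}\label{W4}\\
(m_X\ox m_Y)\circ\tau_{TX,TY}\circ T\tau_{X,Y}&=\tau_{X,Y}\circ m_{X\ox Y}.\tag{W5}\label{W5}
\end{align}
There is at most one isomorphism between any two weak bimonad structures.
\end{theorem}

The theorem is the conjunction of Propositions \ref{prop:necessary}, \ref{prop:sufficient} and \ref{prop:unique} below.

Given $(\tau,\tau_0)$ and actions $A,B$, we always equip $A\ox B$ with the action
$$a\cdot b:=(a\ox b)\circ\tau_{A,B}.$$
By naturality of $\tau$, a tensor product of homomorphisms is a homomorphism. By coassociativity, $(a\cdot b)\cdot c=a\cdot(b\cdot c)$, so $A\ox B\ox C$ carries an unambiguous action.

\begin{lemma}\label{lem:translate}
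Conditions \eqref{W1}--\eqref{W5} are respectively equivalent to the following, required for all algebras $A,B,C$.
\begin{enumerate}
\item $a\circ T((A\ox\tau_0)\circ e_{A\ox W})=(A\ox\tau_0)\circ(a\cdot w)$.
\item $a\circ T((\tau_0\ox A)\circ e_{W\ox A})=(\tau_0\ox A)\circ(w\cdot a)$.
\item $(e_{A\ox B}\ox C)\circ(A\ox e_{B\ox C})=e_{A\ox B\ox C}$.
\item $(A\ox e_{B\ox C})\circ(e_{A\ox B}\ox C)=e_{A\ox B\ox C}$.
\item $A\ox B$ is a demialgebra.
\end{enumerate}
\end{lemma}

\begin{proof}
A natural transformation $\xi_X:GX\to TX$ is determined by the composites $a\circ\xi_A$ for algebras $A$, since $\xi_X=m_X\circ\xi_{TX}\circ Gu_X$. The same holds in several variables. So each axiom is equivalent to the equation obtained by evaluating it at algebras and composing with $a$, $a\ox b$ or $a\ox b\ox c$.

In \eqref{W1}, the right side becomes $a\circ\varphi_A=(A\ox\tau_0)\circ(a\cdot w)$. Since $a\circ m_A=a\circ Ta$, the left side becomes $a\circ T(a\circ\varphi_A\circ u_{A\ox W})$. This is (1).

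In \eqref{W3}, the right side becomes $e_{A\ox B\ox C}$. By $b\circ m_B=b\circ Tb$ and naturality of $\omega$, the left side becomes $(((a\ox b)\circ\omega_{A,B})\ox C)\circ(A\ox((b\ox c)\circ\omega_{B,C}))$. This is (3). The cases of \eqref{W2} and \eqref{W4} are symmetric to these two.

In \eqref{W5}, the right side becomes $(a\cdot b)\circ m_{A\ox B}$, and the left side becomes
\[(a\ox b)\circ(Ta\ox Tb)\circ\tau_{TA,TB}\circ T\tau_{A,B}=(a\cdot b)\circ T(a\cdot b).\qedhere\]
\end{proof}

\section{The monoidal product of algebras}\label{sec:product}

A \emph{splitting} of an action $A$ is an algebra $B$ with homomorphisms $i:B\to A$ and $p:A\to B$ such that $p\circ i=1$ and $i\circ p=e_A$. Two splittings of $A$ are related by a unique morphism $\theta$ with $i'\circ\theta=i$, namely $\theta=p'\circ i$. It is an isomorphism of algebras, and $\theta\circ p=p'$.

\begin{lemma}[cf.\ \cite{BLS2}]\label{lem:split}
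For a demialgebra $A$ we have $e_A\circ a=a=a\circ Te_A$. In particular $e_A$ is idempotent. If it splits in $\M$, then $A$ has a splitting.
\end{lemma}

\begin{proof}
We have $e_A\circ a=a\circ Ta\circ u_{TA}=a\circ m_A\circ u_{TA}=a$ and $a\circ Te_A=a\circ m_A\circ Tu_A=a$. If $e_A=i\circ p$ with $p\circ i=1_B$, put $b:=p\circ a\circ Ti$. Then $i\circ b=a\circ Ti$ and $b\circ Tp=p\circ a$. The algebra axioms for $b$ follow on cancelling $i$ from $i\circ b\circ u_B=e_A\circ i=i$ and from $i\circ b\circ Tb=a\circ Ta\circ T^2i=a\circ m_A\circ T^2i=i\circ b\circ m_B$.
\end{proof}

The next lemma will serve for both halves of the theorem.

\begin{lemma}\label{lem:product}
Let $(\tau,\tau_0)$ satisfy \eqref{W5}, and let a splitting $(A\bx B,i_{A,B},p_{A,B})$ of $A\ox B$ be given for all algebras $A,B$.
\begin{itemize}
\item[(a)] There is a unique extension of $\bx$ to a functor for which $i$ and $p$ are natural. There is a unique $\alpha$ satisfying \eqref{eq:assoc}. It is a natural isomorphism in $\M^T$ and obeys the pentagon axiom.
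\item[(b)] Condition \eqref{W1} holds if and only if $\varrho^W_A:=(A\ox\tau_0)\circ i_{A,W}$ is a homomorphism $A\bx W\to A$ for every algebra $A$. The same goes for \eqref{W2} and $\lambda^W_A:=(\tau_0\ox A)\circ i_{W,A}$.
\item[(c)] Condition \eqref{W3} is equivalent to \eqref{F1}, and \eqref{W4} to \eqref{F2}.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:translate} and \ref{lem:split},
\begin{equation}\label{eq:action}
a\cdot b=e_{A\ox B}\circ(a\cdot b)=i_{A,B}\circ(a\act b)\circ Tp_{A,B}.
\end{equation}

(a) Naturality forces $f\bx g=p\circ(f\ox g)\circ i$. This formula does give a functor with $i$ and $p$ natural, because the homomorphism $f\ox g$ commutes with $e=i\circ p$. Next, $\il$ and $\pl$ are homomorphisms with $\pl\circ\il=1$, and
$$\il\circ\pl=(i_{A,B}\ox C)\circ e_{(A\bx B)\ox C}\circ(p_{A,B}\ox C)=(e_{A\ox B}\ox C)\circ e_{A\ox B\ox C}=e_{A\ox B\ox C}.$$
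The second equality holds since $p_{A,B}\ox C$ is a homomorphism. The third follows from the first equality of \eqref{eq:action}, since $e_{A\ox B\ox C}$ factors through $(a\cdot b)\ox c$. Thus $(A\bx B)\bx C$ is a splitting of $A\ox B\ox C$, and symmetrically so is $A\bx(B\bx C)$. We let $\alpha=\pr\circ\il$ be the isomorphism relating them; it is natural since $\pr$ and $\il$ are.

Each vertex of the pentagon has a monomorphism into $A\ox B\ox C\ox D$, obtained by iterating $i$. Each edge commutes with these monomorphisms, by \eqref{eq:assoc} and naturality of $i$. Hence the pentagon commutes.

(b) By \eqref{eq:action}, equation (1) of Lemma \ref{lem:translate} reads
$$a\circ T\varrho^W_A\circ Tp_{A,W}=\varrho^W_A\circ(a\act w)\circ Tp_{A,W},$$
and $Tp_{A,W}$ is an epimorphism. The other case is symmetric.

(c) Compose \eqref{F1} with the monomorphism $i_{A,B}\ox C$ and the epimorphism $A\ox p_{B,C}$. The left side becomes $\il\circ\alpha^{-1}\circ\pr=\il\circ\pl=e_{A\ox B\ox C}$, and the right side becomes $(e_{A\ox B}\ox C)\circ(A\ox e_{B\ox C})$. This is equation (3) of Lemma \ref{lem:translate}. The other case is symmetric.
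\end{proof}

The first half of the theorem now follows.

\begin{proposition}\label{prop:necessary}
The opmonoidal structure induced by a weak bimonad structure satisfies \eqref{W1}--\eqref{W5}, and $(A\bx B,i_{A,B},p_{A,B})$ is a splitting of $A\ox B$ for all algebras $A,B$.
\end{proposition}

\begin{proof}
Since $a:TA\to A$ and $b:TB\to B$ are homomorphisms, so is $a\bx b$. Hence \eqref{eq:induced} and naturality of $i$ and $p$ give
$$a\cdot b=i\circ(a\act b)\circ T\big((a\bx b)\circ p\circ(u_A\ox u_B)\big)=i\circ(a\act b)\circ Tp .$$
As $p\circ i=1$ and $A\bx B$ is an algebra, this shows that $i$ and $p$ are homomorphisms, that $e_{A\ox B}=i\circ p$, and that $A\ox B$ is a demialgebra. So \eqref{W5} holds and Lemma \ref{lem:product} applies. By the uniqueness in part (a), its functor and associator are the given ones. Part (c) yields \eqref{W3} and \eqref{W4}.

The transpose $P:=r\circ Tp_0:W\to R$ of $p_0$ is a homomorphism, and $\tau_0=i_0\circ P$. By \eqref{eq:counit}, $\varrho^W_A=\varrho_A\circ(A\bx P)$ and $\lambda^W_A=\lambda_A\circ(P\bx A)$. These are homomorphisms, so part (b) yields \eqref{W1} and \eqref{W2}.
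\end{proof}

\section{The monoidal unit}\label{sec:unit}

We turn to the other half of the theorem.

\begin{proposition}\label{prop:sufficient}
If idempotents split in $\M$, then every opmonoidal structure $(\tau,\tau_0)$ satisfying \eqref{W1}--\eqref{W5} is induced by a weak bimonad structure.
\end{proposition}

\begin{proof}
Lemma \ref{lem:split} provides splittings $A\bx B$ of the demialgebras $A\ox B$. Lemma \ref{lem:product} then provides everything in Definition \ref{def:wbm} that does not involve the unit, and shows that $\varrho^W_A$ and $\lambda^W_A$ are homomorphisms. They have sections in $\M$:
\begin{equation}\label{eq:sections}
\varrho^W_A\circ p_{A,W}\circ(A\ox u_K)=1=\lambda^W_A\circ p_{W,A}\circ(u_K\ox A).
\end{equation}
Indeed, by naturality the first composite is $(a\ox(\tau_0\circ m_K\circ Tu_K))\circ\tau_{A,K}\circ u_A$. This equals $a\circ u_A=1$, by $m_K\circ Tu_K=1$ and the counit law for $\tau$. The second is symmetric.

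\smallskip
\emph{Step 1: the coequalizer.} Consider the homomorphisms $f:=\lambda^W_W$ and $g:=\varrho^W_W$ from $W\bx W$ to $W$, and the section $s:=p_{W,W}\circ(u_K\ox W)$ of $f$. Put
$$\proj:=g\circ s=(W\ox\tau_0)\circ e_{W\ox W}\circ(u_K\ox W).$$
For any homomorphism $h:B\to W$, the homomorphism $W\ox h$ commutes with $e$, so
$$\proj\circ h=(W\ox(\tau_0\circ h))\circ e_{W\ox B}\circ(u_K\ox B).$$
Thus $\proj\circ h$ depends only on $\tau_0\circ h$. Now $\tau_0\circ f=(\tau_0\ox\tau_0)\circ i_{W,W}=\tau_0\circ g$, and therefore $\proj\circ f=\proj\circ g$. Composing these two equations with $s$ gives $\tau_0=\tau_0\circ\proj$ and $\proj=\proj\circ\proj$.

Split $\proj$ as $I\circ P$, where $P:W\to R$ and $P\circ I=1$. Then $P\circ f=P\circ g$, so that $P$ is a split coequalizer of $f$ and $g$. Put $r:=P\circ w\circ TI$. Since $f$ and $g$ are homomorphisms,
$$r\circ TP=P\circ w\circ Tg\circ Ts=P\circ g\circ(w\act w)\circ Ts=P\circ f\circ(w\act w)\circ Ts=P\circ w .$$
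So $P$ is a homomorphism, and the algebra axioms pass from $w$ to $r$ on cancelling $P$ and $T^2P$. Put $p_0:=P\circ u_K$ and $i_0:=\tau_0\circ I$, so that $i_0\circ P=\tau_0$.

\smallskip
\emph{Step 2: the unit constraints.} Define $\varrho$ and $\lambda$ by \eqref{eq:counit}. They are natural since $i$ is, and
$$\varrho_A\circ(A\bx P)=\varrho^W_A,\qquad \lambda_A\circ(P\bx A)=\lambda^W_A .$$
In particular \eqref{eq:unit} follows from \eqref{eq:sections} and naturality of $p$. The homomorphism $A\bx P$ is a split epimorphism in $\M$, since $(A\bx P)\circ p=p\circ(A\ox P)$; likewise $P\bx A$ and $P\bx P$. Cancelling $T(A\bx P)$ and $T(P\bx A)$ shows that $\varrho_A$ and $\lambda_A$ are homomorphisms. Cancelling $P\bx P$ from
$$\lambda_R\circ(P\bx P)=P\circ f=P\circ g=\varrho_R\circ(P\bx P)$$
shows that $\lambda_R=\varrho_R$. Moreover,
\begin{equation}\label{eq:triangle}
\varrho_A\bx B=(A\bx\lambda_B)\circ\alpha,\qquad \varrho_{A\bx B}=(A\bx\varrho_B)\circ\alpha .
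\end{equation}
To see this, compose with the monomorphism $i_{A,B}$ and use $\ir\circ\alpha=\il$. Both sides of the first equation become $(A\ox i_0\ox B)\circ\il$, and both sides of the second become $(A\ox B\ox i_0)\circ\il$. The first equation is the triangle axiom.

\smallskip
\emph{Step 3: invertibility.} Taking $B=R$ in \eqref{eq:triangle} and using $\lambda_R=\varrho_R$, we get $\varrho_A\bx R=\varrho_{A\bx R}$. By \eqref{eq:unit}, $\sigma_A:=p_{A,R}\circ(A\ox p_0)$ is a section of $\varrho_A$. It is natural with respect to homomorphisms, in particular with respect to $\varrho_A$ itself. Hence
$$\sigma_A\circ\varrho_A=(\varrho_A\bx R)\circ\sigma_{A\bx R}=\varrho_{A\bx R}\circ\sigma_{A\bx R}=1 .$$
So $\varrho_A$ is invertible in $\M$, and therefore in $\M^T$. Symmetrically, so is $\lambda_A$.

\smallskip
We have constructed a weak bimonad structure. By \eqref{eq:action}, the right sides of \eqref{eq:induced} are $(m_X\cdot m_Y)\circ T(u_X\ox u_Y)=\tau_{X,Y}$ and $i_0\circ P\circ m_K\circ Tu_K=\tau_0$, as required.
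\end{proof}

It remains to compare two structures with the same $(\tau,\tau_0)$. For the units we use the standard uniqueness argument; cf.\ \cite{Kock}.

\begin{proposition}\label{prop:unique}
Two weak bimonad structures induce the same opmonoidal structure if and only if they are isomorphic, and the isomorphism is then unique.
\end{proposition}

\begin{proof}
Isomorphic structures give the same morphisms \eqref{eq:induced}, since $\theta$ and $\theta_0$ are homomorphisms. Conversely, suppose that the induced structures agree. By Proposition \ref{prop:necessary}, both $A\bx B$ and $A\bx'B$ are splittings of the action $A\ox B$. So there is a unique isomorphism $\theta$ between them respecting $i$ and $p$. By the uniqueness in Lemma \ref{lem:product}(a), it is natural and respects $\alpha$. We use it to identify $(\bx,\alpha,i,p)$ with $(\bx',\alpha',i',p')$.

Let $\theta_0:=\lambda_{R'}\circ(\varrho'_R)^{-1}:R\to R\bx R'\to R'$. By \eqref{eq:counit},
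$$i_0'\circ\lambda_{R'}=(i_0\ox i_0')\circ i_{R,R'}=i_0\circ\varrho'_R ,$$
so $i_0'\circ\theta_0=i_0$. By \eqref{eq:counit} again, $\theta_0$ therefore respects both unit constraints. By \eqref{eq:unit}, the composites of $p_{R,R'}\circ(p_0\ox p_0')$ with $\varrho'_R$ and with $\lambda_{R'}$ are $p_0$ and $p_0'$ respectively, so $\theta_0\circ p_0=p_0'$. Finally, the requirement $\varrho'_R\circ(R\bx\theta_0)=\varrho_R$ determines $\theta_0$, because $R\bx-$ is faithful.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
The only idempotents split in Proposition \ref{prop:sufficient} are the $e_{A\ox B}$ and $\proj$. By naturality and $m_K\circ Tu_K=1$, the latter equals $(TK\ox(\tau_0\circ m_K))\circ\tau_{K,TK}\circ u_{TK}$. These are the idempotents assumed to split in \cite[Proposition 1.11]{BLS}, so the proof also gives that sharper form of the existence statement.
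\end{remark}

\begin{remark}
Conditions \eqref{W3}, \eqref{W4}, \eqref{F1} and \eqref{F2} enter the argument only through Lemma \ref{lem:product}(c). Hence Theorem \ref{thm:main} remains true if \eqref{W3} and \eqref{F1} are deleted together, or \eqref{W4} and \eqref{F2}, or all four. This extends to monads the result of \cite{Nill,BCJ} that multiplicativity of the comultiplication and the two weak counit axioms already make a module category monoidal.
\end{remark}

\end{document}
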